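\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\vol}{\mathcal L^3}
\newcommand{\enn}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Stability of CMC spheres]{A short proof of the quantitative stability of CMC spheres in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative isoperimetric inequality of Franceschi, Montefalcone and Monti for the spheres with constant mean curvature (CMC) of the Riemannian Heisenberg group $H^1$. The proof applies the divergence theorem to a convex combination of two explicit vector fields, and it slightly improves the constants. We also reprove the uniqueness of CMC spheres by means of an explicit first integral.
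\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of the main result of \cite{FMM}, a lower bound for the area gained by a CMC sphere of the Heisenberg group $H^1$ under a volume-preserving perturbation in a vertical half-cylinder.

We keep the setting of \cite{FMM}. Points of $H^1=\C\times\R$ are written $(z,t)$, with $z=x+iy$ and $r=|z|$. We fix $\e>0$ and $\tau\in\R$, let $\sigma=\tau\e^4$, and use the left-invariant metric $\la\cdot,\cdot\ra$ with orthonormal frame
\begin{equation}\label{XYT}
X=\frac1\e\big(\partial_x+\sigma y\,\partial_t\big),\qquad
Y=\frac1\e\big(\partial_y-\sigma x\,\partial_t\big),\qquad
T=\e^2\partial_t .
\end{equation}
The Euclidean case $\tau=0$ is allowed. The volume of this metric is the Lebesgue measure $\vol$, so divergences can be computed in coordinates as in $\R^3$. We write $\nabla$ for the Riemannian gradient and $\A$ for the Riemannian area. For $R>0$, let
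\begin{equation}\label{profile}
f(r)=\e^3\int_r^R\frac{s\,\omega(s)}{\sqrt{R^2-s^2}}\,ds,\quad 0\le r\le R,
\qquad\text{where}\quad \omega(r)=\sqrt{1+\tau^2\e^2r^2}.
\end{equation}
The set $E_R=\{(z,t): r<R,\ |t|<f(r)\}$ is bounded by a smooth sphere $\Sigma_R$ of mean curvature $1/(\e R)$, found by Tomter \cite{T}. For $0\le\delta<R$, we consider the half-cylinder
\[
C_{R,\delta}=\{(z,t)\in H^1: r<R,\ t>f(R-\delta)\}.
\]

Let $E$ be a smooth open set with $\vol(E)=\vol(E_R)$ and $E\Delta E_R\subset\subset C_{R,\delta}$. Theorem 6.1 of \cite{FMM} states that
\begin{equation}\label{FMM}
\A(\partial E)-\A(\Sigma_R)\ge
\begin{cases}
\dfrac{\sqrt\delta\ \vol(E\Delta E_R)^2}{4\pi\e R^3\,(Rk+f(0))} & \text{if } 0<\delta<R,\\[3ex]
\dfrac{\vol(E\Delta E_R)^3}{12\pi^2\e R^5\,(4Rk^2+f(0)^2)} & \text{if } \delta=0,
\end{cases}
\end{equation}
where $k=\e^3\omega(R)\sqrt R$. This was offered as evidence that $E_R$ is isoperimetric. A proof of that conjecture appears in the recent preprint \cite{EM}, and its sub-Riemannian version, due to Pansu, is treated in \cite{CKL}. The theorem of \cite{EM} gives the sign of the left-hand side of \eqref{FMM} for all competitors but no remainder term, and we do not use it.

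The only earlier proof of \eqref{FMM} known to us is the original one. It adapts the sub-calibration of Franceschi, Leonardi and Monti \cite{FLM}, which refines a calibration of Ritor\'e \cite{R}. The region $E_R\cap C_{R,\delta}$ is foliated by caps of larger spheres with a common boundary. This foliation is defined implicitly, and one has to show that exactly one leaf passes through each point. The mean curvature of the leaves is then estimated through a differential inequality. A rearrangement on vertical lines and H\"older's inequality complete the proof.

We keep the idea of comparing $\Sigma_R$ with larger spheres, but we use only \emph{one} of them, chosen according to $\vol(E\Delta E_R)$. None of the steps just listed is then needed.

In Section \ref{DUE}, we write down the unit normal $V_\eta$ to the vertical translates of the upper half of $\Sigma_{R/(1-\eta)}$. These fields have constant divergence and are the Riemannian version of Ritor\'e's calibrations. The field $V_0$ is also the one used outside $E_R$ in \cite{FMM}. An algebraic identity shows that the total mismatch between $V_\eta$ and $V_0$ along $\Sigma_R\cap C_{R,\delta}$ is at most of order $\eta^2/\sqrt\delta$, and also at most of order $\eta^{3/2}$.

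In Section \ref{TRE}, we use $V_0$ outside $E_R$ and $V_\eta$ inside. The difference of the two divergences produces a gain proportional to $\eta\,\vol(E\Delta E_R)$, and the only loss is the mismatch. Two choices of $\eta$ give the two inequalities in \eqref{FMM}, without the terms containing $f(0)$, see Theorem \ref{main}.

In Section \ref{QUATTRO}, which is not needed for \eqref{FMM}, we turn to the theorem of Abresch and Rosenberg \cite{AR,AR2} that every CMC sphere is a left translate of some $\Sigma_R$. It is reproved in \cite{BT} and in \cite[Theorem 5.9]{FMM}. Here our gain is more modest. The first half of the argument, the vanishing of a holomorphic differential, is the standard one. In the second half, those papers use a plane distribution in the unit tangent bundle, and we replace it with a formula for the axis of the sphere.

\section{Unit vector fields with constant divergence}\label{DUE}

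In this section, we define the fields $V_\eta$ and estimate their distance from $V_0$. We start from
\begin{align*}
U&=xX+yY=\frac1\e\,(x\partial_x+y\partial_y),\\
W&=\frac{\tau\e(yX-xY)+T}{\omega(r)}
=\frac{\tau}{\omega(r)}\,(y\partial_x-x\partial_y)+\e^2\omega(r)\,\partial_t .
\end{align*}
The expressions in the frame \eqref{XYT} give
\begin{equation}\label{UW}
|U|=r,\quad |W|=1,\quad \la U,W\ra=0,\quad
r\nabla r=\frac U\e,\quad \nabla t=\e^2\omega(r)W.
\end{equation}
The expressions in coordinates give
\begin{equation}\label{divUW}
\div U=\frac2\e\qquad\text{and}\qquad \div(bW)=0
\end{equation}
for every smooth function $b$ depending only on $r$.

For $0\le\eta\le1$, we define in the cylinder $\{r<R\}$ the smooth vector field
\[
V_\eta=\frac{1-\eta}{R}\,U+w_\eta W,
\qquad\text{where}\quad
w_\eta=\sqrt{1-(1-\eta)^2\frac{r^2}{R^2}} .
\]
We abbreviate $w=w_0=\sqrt{1-r^2/R^2}$.

\begin{lemma}\label{fields}
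In the cylinder $\{r<R\}$ we have
\[
|V_\eta|=1,\qquad
\div V_\eta=\frac{2(1-\eta)}{\e R},\qquad
\nabla\big(t-f(r)\big)=\frac{\e^2\omega(r)}{w}\,V_0 .
\]
In particular, $V_0$ is the outer unit normal of $E_R$ along $\Sigma_R\cap\{t>0\}$.
\end{lemma}

\begin{proof}
The first two identities follow from \eqref{UW} and \eqref{divUW}. By \eqref{profile}, we have $f'(r)=-\e^3r\omega(r)/(Rw)$. Hence \eqref{UW} gives $\nabla(t-f(r))=\e^2\omega(r)\big(W+U/(Rw)\big)$, which is the third identity.
\end{proof}

We measure the mismatch between $V_0$ and $V_\eta$ by the integral
\[
I_\delta(\eta)=\int_{\{|z|<R-\delta\}}\frac{\e^2\omega(r)}{w}\,\big(1-\la V_0,V_\eta\ra\big)\,dx\,dy .
\]
The integrand is nonnegative and depends only on $r$.

\begin{lemma}\label{mismatch}
Let $a=2\pi\e^2R^2\omega(R)$. For $0\le\eta\le1$ and $0<\delta<R$ we have
\[
I_\delta(\eta)\le \frac a2\sqrt{\frac R\delta}\;\eta^2
\qquad\text{and}\qquad
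I_0(\eta)\le\frac{4a}{3}\,\eta^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $\rho=r/R<1$. By \eqref{UW}, we have $1-\la V_0,V_\eta\ra=w^2+\eta\rho^2-ww_\eta$. Moreover,
\[
(w^2+\eta\rho^2)^2-w^2w_\eta^2
=\big(1-(1-\eta)\rho^2\big)^2-(1-\rho^2)\big(1-(1-\eta)^2\rho^2\big)=\eta^2\rho^2 .
\]
Since $w_\eta\ge w$ and $\rho<1$, it follows that
\[
1-\la V_0,V_\eta\ra=\frac{\eta^2\rho^2}{w^2+\eta\rho^2+ww_\eta}\le\frac{\eta^2}{\eta+2w^2}.
\]
We integrate in polar coordinates and take $w$ as the variable, so that $r\,dr=-R^2w\,dw$. For $r<R-\delta$ we have $w^2\ge1-\rho\ge\delta/R$ and $\omega(r)\le\omega(R)$. Therefore, for every $0\le\delta<R$,
\[
I_\delta(\eta)\le a\int_{\sqrt{\delta/R}}^{\infty}\frac{\eta^2}{\eta+2w^2}\,dw .
\]
When $\delta>0$, dropping $\eta$ from the denominator gives the first bound. When $\delta=0$, the integral equals $\frac{\pi}{2\sqrt2}\,\eta^{3/2}\le\frac43\eta^{3/2}$.
\end{proof}

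\section{Quantitative stability of $\Sigma_R$ by two calibrations}\label{TRE}

In this section, we prove the following theorem. Since $f(0)>0$, it implies \eqref{FMM}.

\begin{theorem}\label{main}
Let $\e>0$, $\tau\in\R$, $0\le\delta<R$, and $k=\e^3\omega(R)\sqrt R$. Assume that the smooth open set $E\subset H^1$ satisfies $\vol(E)=\vol(E_R)$ and $E\Delta E_R\subset\subset C_{R,\delta}$.
\begin{itemize}
\item[(i)] For $\delta>0$,
\[
\A(\partial E)-\A(\Sigma_R)\ge\frac{\sqrt\delta}{4\pi\e R^4k}\,\vol(E\Delta E_R)^2 .
\]
\item[(ii)] For $\delta=0$,
\[
\A(\partial E)-\A(\Sigma_R)\ge\frac{1}{48\pi^2\e R^6k^2}\,\vol(E\Delta E_R)^3 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
We have $k^2=R(\e^6+\sigma^2R^2)$. Thus, for fixed $\sigma\ne0$, both constants multiplied by $\e$ have positive limits as $\e\to0^+$, which is the sub-Riemannian scaling. For $R=1$ and $\sigma=2$ the limits are $\sqrt\delta/(8\pi)$ and $1/(192\pi^2)$. The constants obtained for Pansu's sphere in \cite[Theorem 1.1]{FLM} are $\sqrt\delta/(16\pi)$ and $1/(240\pi^2)$.
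\end{remark}

Both parts of the theorem come from a single family of linear estimates.

\begin{proposition}\label{linear}
Under the assumptions of Theorem \ref{main}, for every $0\le\eta\le1$ we have
\begin{equation}\label{key}
\A(\partial E)-\A(\Sigma_R)\ge\frac{\eta}{\e R}\,\vol(E\Delta E_R)-I_\delta(\eta).
\end{equation}
\end{proposition}

\begin{proof}
Let $s=f(r)-t$. Inside $C_{R,\delta}$, the set $E_R$ is $\{s>0\}$ and the sphere $\Sigma_R$ is $\{s=0\}$. Take a smooth nondecreasing function $\chi:\R\to[0,1]$ vanishing on $(-\infty,0]$, and let
\[
V=(1-\chi(s))\,V_0+\chi(s)\,V_\eta\qquad\text{in } C_{R,\delta}.
\]
By Lemma \ref{fields}, we have $|V|\le1$, the field $V$ is the outer unit normal along $\Sigma_R\cap C_{R,\delta}$, and
\begin{equation}\label{divV}
\div V=\frac{2}{\e R}\big(1-\eta\chi(s)\big)
+\chi'(s)\,\frac{\e^2\omega(r)}{w}\big(1-\la V_0,V_\eta\ra\big).
\end{equation}

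Choose $\psi\in C_c^\infty(C_{R,\delta})$ with $0\le\psi\le1$ and $\psi=1$ near the closure of $E\Delta E_R$. The surfaces $\partial E$ and $\Sigma_R$ agree outside this closure. Hence, by the divergence theorem,
\begin{align*}
\A(\partial E)-\A(\Sigma_R)
&=\int_{\partial E}\psi\,d\A-\int_{\Sigma_R}\psi\,d\A\\
&\ge\int_E\div(\psi V)\,d\vol-\int_{E_R}\div(\psi V)\,d\vol\\
&=\int_{E\setminus E_R}\div V\,d\vol-\int_{E_R\setminus E}\div V\,d\vol .
\end{align*}
We insert \eqref{divV}. The constant $2/(\e R)$ cancels, because $E\setminus E_R$ and $E_R\setminus E$ both have volume $\frac12\vol(E\Delta E_R)$. On $E\setminus E_R$ we have $\chi(s)=\chi'(s)=0$. On $E_R\setminus E$ we have $f(r)>t>f(R-\delta)$, and so $r<R-\delta$. Since $\int_\R\chi'(f(r)-t)\,dt\le1$, the integral over $E_R\setminus E$ of the last term in \eqref{divV} is at most $I_\delta(\eta)$. Therefore
\[
\A(\partial E)-\A(\Sigma_R)\ge\frac{2\eta}{\e R}\int_{E_R\setminus E}\chi(s)\,d\vol-I_\delta(\eta).
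\]
Letting $\chi$ increase to the characteristic function of $(0,\infty)$, we obtain \eqref{key}.
\end{proof}

It remains to choose $\eta$.

\begin{proof}[Proof of Theorem \ref{main}]
With $a=2\pi\e^2R^2\omega(R)$ as in Lemma \ref{mismatch}, let
\[
\mu=\frac{\vol(E\Delta E_R)}{\e Ra}.
\]
The set $E_R\setminus E$ lies in $\{r<R,\ 0<t<f(0)\}$, and $f(0)\le\e^3\omega(R)R$ by \eqref{profile}. Thus $\vol(E\Delta E_R)\le2\pi R^2f(0)\le\e Ra$, that is, $\mu\le1$.

For $\delta>0$, we take $\eta=\mu\sqrt{\delta/R}\le 1$. Then \eqref{key} and Lemma \ref{mismatch} give
\[
\A(\partial E)-\A(\Sigma_R)\ge a\Big(\eta\mu-\frac12\sqrt{\frac R\delta}\,\eta^2\Big)
=\frac a2\sqrt{\frac\delta R}\,\mu^2
=\frac{\sqrt\delta\ \vol(E\Delta E_R)^2}{4\pi\e R^4k}.
\]
For $\delta=0$, we take $\eta=\mu^2/4\le 1$ and find
\[
\A(\partial E)-\A(\Sigma_R)\ge a\Big(\eta\mu-\frac43\eta^{3/2}\Big)
=\frac{a\mu^3}{12}
=\frac{\vol(E\Delta E_R)^3}{48\pi^2\e R^6k^2}. \qedhere
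\]
\end{proof}

\section{A first integral for topological CMC spheres}\label{QUATTRO}

In this section, we prove the uniqueness theorem of Abresch and Rosenberg in $H^1$. The function $c$ in \eqref{axis} below plays the role of the map $p\mapsto p-\enn(p)/H$, which locates the center of a round sphere in $\R^3$. A reconstruction of the center is also used in the work on Pansu's conjecture, see \cite{CKL}.

Let $\vartheta=\la\cdot,T\ra$, and let $\times$ be the cross product with $X\times Y=T$. We have $[X,Y]=-2\tau T$, and $T$ is central. By Koszul's formula, the Levi-Civita connection on left-invariant fields $A,B$ and the Ricci tensor are
\begin{equation}\label{conn}
\nabla_AB=\tau\big(2\vartheta(A)T-A\big)\times B,
\qquad
\Ric=4\tau^2\,\vartheta\otimes\vartheta-2\tau^2\la\cdot,\cdot\ra .
\end{equation}
The mean curvature of a surface with unit normal $\enn$ is half the trace of $A\mapsto\nabla_A\enn$. For example, the cylinder $\{r=r_0\}$ has mean curvature $\frac12\div(U/r)=1/(2\e r_0)$.

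\begin{theorem}[Abresch--Rosenberg]
Every immersed sphere $\Sigma$ of constant mean curvature in $H^1$ is a left translate of $\Sigma_R$ for some $R>0$.
\end{theorem}

\begin{proof}
Let $\enn$ be a unit normal and $H$ the mean curvature. Comparison with a cylinder at a maximum point of $r$ shows that $H\ne0$. We extend all tensors complex-linearly. Let $\zeta$ be a local conformal coordinate such that $Z=\partial_\zeta$ satisfies $\enn\times Z=iZ$, and let
\begin{gather*}
\lambda=\la Z,\bar Z\ra,\qquad \theta=\vartheta(Z),\qquad q=\la\nabla_Z\enn,Z\ra,\\
u=\vartheta(\enn),\qquad n=\la\enn,X\ra+i\la\enn,Y\ra=\e\,dz(\enn).
\end{gather*}
Then $Z\times\bar Z=i\lambda\enn$, $\nabla_{\bar Z}Z=-\lambda H\enn$, and
\begin{equation}\label{frame}
\nabla_Z\enn=HZ+\frac q\lambda\bar Z,\qquad
T=u\enn+\frac{\bar\theta Z+\theta\bar Z}{\lambda},\qquad
\frac{2|\theta|^2}{\lambda}=1-u^2 .
\end{equation}

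\emph{Step 1.} We recall the standard computation of the Abresch--Rosenberg differential, see e.g.~\cite{FM}. Since $H$ is constant, the Codazzi equation and \eqref{conn} give
\begin{align*}
q_{\bar\zeta}&=\lambda\,\Ric(Z,\enn)=4\tau^2\lambda u\theta,\\
\theta_{\bar\zeta}&=\la\nabla_{\bar Z}Z,T\ra-\tau\la Z,\bar Z\times T\ra=-(H+i\tau)\lambda u .
\end{align*}
So $\big((H+i\tau)q+2\tau^2\theta^2\big)\,d\zeta^2$ is holomorphic. A holomorphic quadratic differential on a sphere vanishes \cite{H}, and hence
\begin{equation}\label{Q0}
q=-\frac{2\tau^2\theta^2}{H+i\tau}.
\end{equation}

\emph{Step 2.} We claim that the function
\begin{equation}\label{axis}
c=\e z-\frac{n}{H-i\tau u}
\end{equation}
is constant on $\Sigma$. We use the rule $dz(A\times B)=i\big(\vartheta(A)\,dz(B)-\vartheta(B)\,dz(A)\big)$. Applying $\e\,dz$ to $\enn\times Z=iZ$, and then $\e\theta\,dz$ to the expansion of $T$ in \eqref{frame}, we get
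\begin{equation}\label{alg}
\theta n=-(1-u)\,\e z_\zeta,\qquad
\frac{2\theta^2}{\lambda}\,z_{\bar\zeta}=-(1-u)^2z_\zeta .
\end{equation}
By \eqref{conn} and \eqref{frame}, the $\zeta$-derivatives of the components of $\enn$ in the frame $X,Y,T$ are the components of
\[
\nabla_Z\enn-\tau(2\theta T-Z)\times\enn=(H-i\tau)Z+\frac q\lambda\bar Z-2\tau\theta\,T\times\enn .
\]
Applying $\vartheta$ and $\e\,dz$ to this vector and using \eqref{Q0} and \eqref{alg}, we find
\[
u_\zeta=\frac{H^2+\tau^2u^2}{H+i\tau}\,\theta,\qquad
n_\zeta=\frac{H^2+\tau^2u^2+2i\tau H(1-u)}{H+i\tau}\,\e z_\zeta .
\]
Consequently,
\[
n_\zeta+\frac{i\tau\,n\,u_\zeta}{H-i\tau u}
=\frac{H^2+i\tau H(1-u)+\tau^2u}{H+i\tau}\,\e z_\zeta=(H-i\tau u)\,\e z_\zeta ,
\]
which says that $c_\zeta=0$. Replacing $(\zeta,\enn,H)$ with $(\bar\zeta,-\enn,-H)$ does not change $c$, so $c_{\bar\zeta}=0$ as well. This proves the claim.

\emph{Step 3.} Choose $\enn$ so that $H>0$, and let $R=1/(\e H)$. A left translation adds a constant to $z$ and preserves $n$ and $u$, so we may assume $c=0$. With $v=u\,\omega(r)$, this means that
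\[
\enn=\frac UR+vW,\qquad\text{and thus}\qquad r^2=R^2(1-v^2).
\]
By \eqref{UW}, the form $\la\enn,\cdot\ra$, which vanishes on $T\Sigma$, is equal to
\[
\frac\e R\,r\,dr+\frac{v\,dt}{\e^2\omega(r)}
=\frac{v}{\e^2\omega(r)}\big(dt-\e^3R\,\omega(r)\,dv\big).
\]
The set $\{v=0\}$ has empty interior in $\Sigma$, because it lies in the cylinder $\{r=R\}$, whose mean curvature is $H/2$. Hence $dt=\e^3R\,\omega(r)\,dv$ on all of $\Sigma$. After a vertical translation, we obtain
\[
t=\e^3R\int_0^v\omega\big(R\sqrt{1-\xi^2}\big)\,d\xi=\operatorname{sgn}(v)f(r),
\]
where the last equality is the substitution $s=R\sqrt{1-\xi^2}$ in \eqref{profile}. The immersion therefore takes values in $\Sigma_R$. As $\Sigma$ is compact, it is a covering of the sphere $\Sigma_R$, and so a diffeomorphism onto it.
\end{proof}

\end{document}
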